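\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\VA}{{\mathbb V}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ty}{\infty}
\newcommand{\CC}{{\cal C}}
\newcommand{\FF}{{\cal F}}
\newcommand{\KK}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\RR}{{\cal R}}
\newcommand{\UU}{{\cal U}}
\newcommand{\VV}{{\cal V}}
\newcommand{\XX}{{\cal X}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}
\newcommand{\step}[1]{\par\vspace{6pt}\textbf{Step #1.}}

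\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Attainable sets and exact controllability in infinite time of the Schr\"odinger equation in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.} We consider the Schr\"odinger equation with one bilinear control acting on the time half-line. On a cube of any dimension $d$, for a generic separated potential and a generic control potential, we determine exactly the states attainable with integrable controls: they are the normalized elements of a weighted tensor algebra. Global exact controllability with such controls holds in $H^s$ if and only if $s\ge3d$. On an arbitrary bounded domain, approximate controllability is equivalent to exact controllability in infinite time in every Sobolev space, with smooth controls lying below any given non-integrable decreasing function. This decay is optimal.}\\

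{\small\textbf{R\'esum\'e.} Sur un cube de dimension quelconque et pour des potentiels g\'en\'eriques, nous d\'eterminons les \'etats que l'\'equation de Schr\"odinger atteint en temps infini avec un contr\^ole int\'egrable. Sur un domaine born\'e arbitraire, la contr\^olabilit\'e approch\'ee \'equivaut \`a la contr\^olabilit\'e exacte en temps infini dans tous les espaces de Sobolev, avec des contr\^oles \`a d\'ecroissance optimale.}\\

Keywords: Schr\"odinger equation, controllability, attainable set, averaging, tensor algebra

\tableofcontents

\section{Introduction}

This paper deals with the control system
\begin{align}
i\dot z&=-\Delta z+V(x)z+u(t)Q(x)z,\label{E:1}\\
z|_{\p D}&=0,\label{E:2}\\
z(0,x)&=z_0(x)\label{E:3}
\end{align}
on a bounded connected open set $D\subset\R^d$. The real potentials $V,Q$ are fixed, and the scalar function $u$ is the control. We ask which states can be reached exactly as $t\to+\ty$. On a cube of any dimension, we find the set reached with $u\in L^1(\R_+)$. On an arbitrary domain, we show that barely non-integrable controls reach every state whenever the system is approximately controllable.

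The problem in infinite time was introduced by Nersesyan and Nersisyan \cite{NN1}. Their global result, Theorem 3.8, concerns $d=1$. It assumes that the spectral gaps are distinct and that the matrix of $Q$ satisfies $|Q_{mk}|\ge c(mk)^{-3}$. For normalized $z_0\in H^{3+\sigma}_{(V)}$, $\sigma>0$, and $z_1\in H^3_{(V)}$, it gives an integrable control for which $z_1$ is a weak limit point of the trajectory. The case $d\ge2$ is left open there. The sequel \cite{NN2} states a local result on cubes, but its non-resonance hypothesis is never satisfied for $d\ge2$: separated potentials give identities such as $\la_{(2,1)}-\la_{(1,1)}=\la_{(2,2)}-\la_{(1,2)}$. Moreover, Theorem 3.5 of \cite{NN1} and the main theorem of \cite{NN2} take controls in spaces compactly embedded in $L^1$, and Theorem \ref{T:neg} below shows that such spaces are too small. We use no result of these two papers.

In finite time, exact controllability in $L^2$ is impossible \cite{BMS,BCC}. For $d=1$, local results in smoother spaces are due to Beauchard \cite{B} and to Beauchard and Laurent \cite{BL}, and global ones to Nersesyan \cite{N} and to Morancey and Nersesyan \cite{MN}. See \cite{N26,BDR} for recent small-time results with several controls or with singular potentials. For $d=1$, $V=0$, $Q=x^2$, Boussa\"id, Caponigro and Chambrion \cite{BCC} show that the states reached from the ground state with $L^1$ controls lie in $H^s$ for all $s<5/2$. For $d\ge2$ and a scalar control, the other general results known to us concern approximate controllability \cite{CMSB,BCCS,N,BCS}, which is a generic property \cite{MS}. For finite-dimensional quantum systems, approximate and exact controllability are equivalent \cite{BGRS}.

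Our first result, Theorem \ref{T:cube}, is set in the framework of \cite{NN1}: $D=(0,1)^d$ and $V=V_1(x_1)+\dots+V_d(x_d)$. Under a generic condition, the set attainable in infinite time with $L^1$ controls, from any of its points, is exactly
$$
\big\{z:\ \|z\|_{L^2}=1,\quad \big((m_1\cdots m_d)^3\lag z,e_m\rag\big)_{m\in\N^d}\in c_0\hat\otimes\cdots\hat\otimes c_0\big\}.
$$
For $d=1$ the requirement is simply $m^3\lag z,e_m\rag\to0$. Among Sobolev spaces, global exact controllability with integrable controls holds if and only if $s\ge3d$. Theorem \ref{T:gen} treats integrable controls on general domains. It contains Theorem 3.8 of \cite{NN1}, with $\sigma=0$, weaker hypotheses, and strong convergence to the free trajectory of $z_1$.

Our second result, Theorem \ref{T:all}, needs no hypothesis on the domain or on the spectrum. Approximate controllability in $L^2$ is equivalent to exact controllability in infinite time in all the spaces $H^s_{(V)}$, $s\ge0$. The control can be smooth and smaller than, say, $\e/((t+2)\ln(t+2))$. One control can even realize any prescribed isometry of $L^2$. Section \ref{S:neg} shows that this decay is optimal, and that on a ball integrable controls are insufficient in every Sobolev space.

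We do not linearize. Slowly modulated controls approximate a driftless system whose generators are bounded on all Sobolev spaces. This averaging is classical in quantum control; see Chambrion \cite{Ch}, and \cite{BCCS,BCS} for non-resonant chains, $L^1$ estimates and tracking. The main point here is to make the approximation local in a strong norm, at a cost independent of the number of modes involved, so that infinitely many corrections can be concatenated. On the cube, this cost is computed with Riesz products, following the link between independent frequencies and tensor algebras found by Varopoulos \cite{Va}.

\vspace{12pt}\textbf{Notation}\\\\
Unless stated otherwise, $V,Q\in L^\ty(D,\R)$. By the \emph{smooth case} we mean that $\p D$ is smooth and $V,Q\in C^\ty(\overline D,\R)$; this includes intervals. Let $H=-\Delta+V$ with Dirichlet conditions, with eigenvalues $\la_1<\la_2\le\cdots$ and real orthonormal eigenfunctions $e_m$. Their linear span is $\FF$. The scalar product of $L^2$ is linear in the first argument, its norm is $\|\cdot\|$, and $S$ is the unit sphere. Set
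$$
\hat z_m=\lag z,e_m\rag,\qquad Q_{mk}=\lag Qe_k,e_m\rag,\qquad \|z\|_{s,V}^2=\sum_m(1+|\la_m|)^s|\hat z_m|^2 .
$$
The last norm defines $H^s_{(V)}$. We write $yz^*$ for the operator $\lag\cdot,z\rag y$, and $E_{mk}=e_me_k^*$. The space $\LL=\LL(L^2)$ of bounded operators carries its weak-$*$ topology as the dual of the trace class. Open balls in $X$ are denoted by $B_X(z,r)$.

For $u\in L^1_{loc}(\R_+,\R)$, let $\UU_t(z_0,u)$ be the mild solution of (\ref{E:1})--(\ref{E:3}), and $\UU_\ty(z_0,u)$ the set of its weak limit points in $L^2$ as $t\to+\ty$. We call the system \emph{approximately controllable} if the points $\UU_t(e_1,u)$ are dense in $S$. The unitary operators $W_t(u)=e^{itH}\UU_t(\cdot,u)$ satisfy
$$
\dot W_t=-iu(t)Q(t)W_t,\qquad Q(t)=e^{itH}Qe^{-itH}.
$$
If $u\in L^1(\R_+)$, they converge in norm to an operator $W(u)$. Free orbits are relatively compact in $L^2$, so in this case
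\begin{equation}\label{E:orb}
\UU_\ty(z_0,u)\subset\overline{\{e^{-itH}W(u)z_0:\ t\ge0\}}^{\,L^2}.
\end{equation}
An \emph{envelope} is a non-increasing function $a:[0,\ty)\to(0,\ty)$. We denote by $\CC_a$ the set of smooth real functions $u$ which vanish near $t=0$ and satisfy
$$
\|u\|_{a,n}:=\max_{j\le n}\,\sup_{t\ge0}\frac{|u^{(j)}(t)|}{a(t)}<\ty\quad\text{for every }n.
$$

\section{Reduction to an averaged system}

\subsection{Main result}

For $A\in\LL$ and $\om\in\R$, let $A^\om$ be obtained from $A$ by keeping only the matrix entries $(m,k)$ with $\la_m-\la_k=\om$. It is the time average of $e^{-i\om t}e^{itH}Ae^{-itH}$. The map $A\mapsto A^\om$ is a weak-$*$ continuous contraction, being the adjoint of a similar average on the trace class. The operator $A^\om$ preserves $\FF$ and is bounded on every $H^s_{(V)}$. If $A=A^\om$, we say that $A$ has \emph{degree} $\om$.

To a real trigonometric polynomial $p(t)=\sum c_\om e^{-i\om t}$, with arbitrary real frequencies, we attach the self-adjoint operator
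$$
B_p=\sum c_\om Q^\om .
$$
Let $M|p|$ be the mean value of $|p|$ on $\R$. A \emph{chain} is a finite sequence $\pi=(p_1,\dots,p_l)$. Its \emph{cost} is $\sum M|p_j|$, and its operator is $g_\pi=e^{-iB_{p_l}}\cdots e^{-iB_{p_1}}$. Its \emph{path} from $z$ consists of the points $e^{-i\tau B_{p_j}}e^{-iB_{p_{j-1}}}\cdots e^{-iB_{p_1}}z$, $\tau\in[0,1]$, $j\le l$.

A Banach space $X$ is \emph{admissible} if, for some $n\ge1$:
\begin{itemize}
\item $H^{2n}_{(V)}\subset X\subset L^2$ continuously, and $\FF$ is dense in $X$;
\item the $e^{itH}$ are isometries of $X$, and the $B_p$ are bounded on $X$;
\item $W(u)$ is bounded on $X$, uniformly for $u\in C_0^\ty((0,\ty))$ in bounded subsets of $W^{n,1}(\R_+)$.
\end{itemize}
By Lemma \ref{L:reg} below, all $H^s_{(V)}$, $s\ge0$, are admissible. In an admissible space the free flow is recurrent: for $z\in X$ there are arbitrarily large $T$ with $\|e^{-iTH}z-z\|_X$ arbitrarily small. For $z\in\FF$ this is Dirichlet's approximation theorem, and the general case follows by density.

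We put $Y=H^s(D)$ if we are in the smooth case and $X=H^s_{(V)}$. Otherwise we put $Y=L^2$.

\begin{definition}\label{D:ec}
A control $u$ steers $z_0$ to $z_1$ in $X$ if
\begin{gather*}
\|\UU_t(z_0,u)-e^{-itH}z_1\|_Y\to0\quad\text{as }t\to+\ty,\\
\|\UU_{T_l}(z_0,u)-z_1\|_X\to0\quad\text{for some }T_l\to+\ty.
\end{gather*}
The system is exactly controllable in infinite time in $X$ if, for any $z_0,z_1\in S\cap X$, any non-integrable envelope $a$, any $n$ and any $\e>0$, some $u\in\CC_a$ with $\|u\|_{a,n}\le\e$ steers $z_0$ to $z_1$ in $X$.

We add ``with integrable controls'' if $u$ can also be taken in $L^1(\R_+)$, with $\|u\|_{L^1}$ as small as we wish when $z_0,z_1$ are close enough in $X$ to a given point of $S\cap X$.
\end{definition}

The following proposition reduces this property to a statement on chains.

\begin{proposition}\label{P:conc}
Let $X$ be admissible, $z_1\in S\cap X$, and let $\Omega_l$, $l\ge0$, be open subsets of $S\cap X$. Let $c_l,r_l\in(0,\ty]$ with $r_l\to0$. Suppose that every point of $\Omega_l$ is taken into $\Omega_{l+1}$ by a chain of cost less than $c_l$ whose path lies in $B_X(z_1,r_l)$.

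Then, for any $z_0\in\Omega_0$, any non-integrable envelope $a$ and any $n,\e$, some $u\in\CC_a$ with $\|u\|_{a,n}\le\e$ steers $z_0$ to $z_1$ in $X$. Moreover, $u=\sum u_l$ with $u_l\in C_0^\ty$ and $\|u_l\|_{L^1}<c_l$.
\end{proposition}

\subsection{Proof of Proposition \ref{P:conc}}

We first need an estimate which does not depend on the length of the support of the control. Such bounds go back to Kato; cf.\ \cite{BCC}.

\begin{lemma}\label{L:reg}
Let $0\le s\le2n$ and $R>0$. There is $C$ such that, for all $u\in C_0^\ty((0,\ty))$ with $\|u\|_{W^{n,1}}\le R$, we have $\|W(u)z\|_{s,V}\le C\|z\|_{s,V}$. In the smooth case, also $\sup_t\|\UU_t(z,u)\|_{H^s(D)}\le C\|z\|_{s,V}$.
\end{lemma}
\begin{proof}
By interpolation, we may take $s=2n$. Difference quotients in the Duhamel formula show that $\UU_t(z,u)$ is of class $C^n$ in $L^2$, and that its $j$-th derivative $v_j$ is the mild solution of
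\begin{equation}\label{E:vj}
i\dot v_j=(H+uQ)v_j+\sum_{l<j}\binom jl u^{(j-l)}Qv_l,\qquad v_j(0)=(-iH)^jz .
\end{equation}
The propagator of $H+uQ$ is unitary, so induction on $j$ gives $\sup_t\|v_j\|\le C\|z\|_{2n,V}$ for $j\le n$. After the support of $u$, we have $v_n=(-iH)^ne^{-itH}W(u)z$. This proves the first bound.

For $j<n$, $v_j$ is of class $C^1$, so it takes values in $D(H)$ and (\ref{E:vj}) holds pointwise in $t$. In the smooth case, read (\ref{E:vj}) as an elliptic equation for $v_j$, with $\dot v_j=v_{j+1}$. Induction on $r$ bounds $v_j$ in $H^{2r}(D)$ for $j\le n-r$.
\end{proof}

\begin{lemma}\label{L:av}
Let $X$ be admissible, $a$ a non-integrable envelope, $\pi$ a chain of cost $c$, and $z\in X$. For any $T,n,\e$, there is $u\in C_0^\ty((T,\ty))$ such that
$$
\|u\|_{a,n}<\e,\qquad \|u\|_{L^1}<c+\e,\qquad \|W(u)z-g_\pi z\|_X<\e,
$$
and such that, for every $t$, $\|\UU_t(z,u)-e^{-itH}y\|_Y<\e$ for some point $y$ of the path from $z$. One control can serve finitely many vectors $z$.
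\end{lemma}
\begin{proof}
Using successive time intervals, we may assume that $\pi=(p)$. Fix $\chi\in C_0^\ty((-1,1))$ with $\chi\ge0$ and $\int\chi=1$. For $\eta\in(0,1)$, set
$$
\beta=\eta\,\chi*\big(a(\cdot+1)1_{[T+2,T']}\big),\qquad u=\beta p,
$$
where $T'$ is chosen so that $\int\beta=1$. This is possible because $\int a=\ty$. Since $a$ is monotone, $|\beta^{(j)}|\le C_j\eta a$ for $j\ge0$ and $\|\beta^{(j)}\|_{L^1}\le C_j\eta$ for $j\ge1$. Thus $\|u\|_{a,n}\to0$ as $\eta\to0$, and $u$ stays bounded in every $W^{j,1}$.

Let $y(t)=\exp(-iB_p\int_0^t\beta)z$ and $A(t)=p(t)Q(t)-B_p$. Then
$$
W_t(u)^*y(t)-z=i\int_0^t\beta(r)W_r(u)^*A(r)y(r)\,\dd r .
$$
Let $\de(L)$ be the supremum of $\|L^{-1}\int_t^{t+L}A(r)v\,\dd r\|$ over all $t$ and all $v$ on the path. Then $\de(L)\to0$ as $L\to\ty$. Indeed, for $v=e_k$ the convergence follows from the expansion $Q(r)e_k=\sum_me^{i(\la_m-\la_k)r}Q_{mk}e_m$, and it extends to compact sets because $A(r)$ is bounded.

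Cut $[0,t]$ into intervals of length $L$, and freeze $\beta$, $W_r$ and $y$ on each of them. This gives
$$
\sup_t\|W_t(u)z-y(t)\|\le(1+CL\eta)\de(L)+CL\eta .
$$
Hence the left-hand side tends to $0$ with $\eta$. The same splitting gives $\int\beta|p|\to M|p|$.

For $z\in\FF$, Lemma \ref{L:reg} provides bounds in all Sobolev norms. Interpolation then gives convergence in $X$ at the final time, and in $Y$ uniformly in time. The operators involved are uniformly bounded from $X$ to $X$ and from $X$ to $Y$, respectively. So both statements extend to $z\in X$ by density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:conc}]
Put $T_0=0$ and $y_0=z_0$. Given $T_l$ and $y_l\in\Omega_l$, take the chain provided by the hypothesis. Lemma \ref{L:av} gives $u_l\in C_0^\ty((T_l,\ty))$ such that $y_{l+1}:=W(u_l)y_l$ lies in $\Omega_{l+1}$ and
$$
\|u_l\|_{a,n+l}<\e,\quad\|u_l\|_{L^1}<c_l,\quad \sup_t\|\UU_t(y_l,u_l)-e^{-itH}z_1\|_Y\le Cr_l .
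$$
Choose $T_{l+1}>T_l+1$ after the support of $u_l$, with $\|e^{-iT_{l+1}H}z_1-z_1\|_X<2^{-l}$. For $u=\sum u_l$, we have $\UU_t(z_0,u)=\UU_t(y_l,u_l)$ on $[T_l,T_{l+1}]$. Since $\|y_l-z_1\|_X<r_l$, this control has all the required properties.
\end{proof}

\subsection{The Lie algebra of the averaged system}

Let $\fk$ be the real Lie algebra generated by the operators $iB_p$. Then $\fg=\fk+i\fk$ is the complex Lie algebra generated by the $Q^\om$. It is stable under $A\mapsto A^*$ and $A\mapsto A^\om$, and $\fk$ is its skew-adjoint part. The following auxiliary fact is proved in the Appendix.

\begin{proposition}\label{P:Lie}
If the system is approximately controllable, then $\fg$ is weak-$*$ dense in $\LL$.
\end{proposition}

\section{Controllability with integrable controls}

\subsection{Main results}

By the \emph{cube case} we mean that $D=(0,1)^d$, $Q\in C^\ty(\overline D,\R)$, and $V=V_1(x_1)+\dots+V_d(x_d)$ with $V_i\in C^\ty([0,1],\R)$. Let $\la_{j,V_i}$, $e_{j,V_i}$ be the one-dimensional eigenvalues and eigenfunctions, with $e_{j,V_i}'(0)>0$. In this case we use indices $m\in\N^d$, where $\N=\{1,2,\dots\}$:
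$$
\la_m=\sum_i\la_{m_i,V_i},\qquad e_m=\prod_ie_{m_i,V_i}(x_i),\qquad w_m=(m_1\cdots m_d)^3 .
$$
The ground state is still called $e_1$. Let $\VA=c_0\hat\otimes\cdots\hat\otimes c_0$ be the Banach space of arrays
\begin{equation}\label{E:tens}
b_m=\sum_{\nu=1}^\ty b^{\nu,1}_{m_1}\cdots b^{\nu,d}_{m_d},\qquad b^{\nu,i}\in c_0,\qquad \sum_\nu\prod_i\|b^{\nu,i}\|_{\ell^\ty}<\ty,
\end{equation}
normed by the infimum of the last sum. Define
$$
\XX=\{z\in L^2:(w_m\hat z_m)\in\VA\},\qquad\|z\|_\XX=\|(w_m\hat z_m)\|_\VA .
$$

\begin{condition}\label{C:cube}
We are in the cube case, and
\begin{enumerate}
\item[(i)] the numbers $\la_{j,V_i}$, $j\ge1$, $1\le i\le d$, are linearly independent over $\mathbb Q$;
\item[(ii)] $\p_1\cdots\p_dQ\ne0$ at some vertex of the cube;
\item[(iii)] the system is approximately controllable.
\end{enumerate}
\end{condition}

This condition is generic; see the Appendix.

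\begin{theorem}\label{T:cube}
Under Condition \ref{C:cube}, for any $z_0\in S\cap\XX$,
\begin{equation}\label{E:att}
\bigcup_{u\in L^1(\R_+,\R)}\UU_\ty(z_0,u)=S\cap\XX .
\end{equation}
The system is exactly controllable in infinite time in $\XX$ with integrable controls, and for these controls $\|\UU_t(z_0,u)-e^{-itH}z_1\|_\XX\to0$. It is exactly controllable in infinite time in $H^s_{(V)}$ with integrable controls if and only if $s\ge3d$.
\end{theorem}

Let us compare $\XX$ with the space $\VV=\{z:(w_m\hat z_m)\in\ell^2\}$ of \cite{NN1}. Let $\epsilon^i_j$ be independent random signs and $\epsilon_m=\prod_i\epsilon^i_{m_i}$. A finitely supported array satisfies $b_m=\mathbb E[(\sum_kb_k\epsilon_k)\epsilon_m]$, whence $\|b\|_\VA\le\|b\|_{\ell^2}$. Since $w_m\le|m|^{3d}$, we have continuous embeddings
\begin{equation}\label{E:emb}
H^{3d}_{(V)}\subset\VV\subset\XX\subset\{z:w_m\hat z_m\to0\}.
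\end{equation}
Thus any two points of $S\cap\VV$ can be joined with an integrable control. This settles, for such controls, the controllability question in Remark 3.9 of \cite{NN1}.

\begin{remark}
The last space in (\ref{E:emb}) is the one used in \cite{NN2}. It equals $\XX$ only for $d=1$. Indeed, pairing the $N\times N$ matrix $(e^{2\pi ijk/N})$ with its conjugate shows that its norm in $c_0\hat\otimes c_0$ is at least $\sqrt N$.
\end{remark}

\begin{remark}
Property (iii) is necessary for (\ref{E:att}). For $d=1$ so is (ii): if $Q'(0)=Q'(1)=0$, then $Q$ is bounded on $H^4_{(V)}$, and only points of that space are attainable from $e_1$. We do not claim that (ii) is necessary for $d\ge2$. Without (i), the inclusion $\subset$ in (\ref{E:att}) remains true, but we do not determine the attainable set.
\end{remark}

We now return to a general domain. Following \cite{BCCS}, call $(m,k)$ a \emph{non-resonant transition} if $\la_m\ne\la_k$ and $Q^{\la_m-\la_k}=Q_{mk}E_{mk}\ne0$.

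\begin{condition}\label{C:gen}
The graph of non-resonant transitions is connected. There are $K,c,r>0$ such that every $m>K$ has a non-resonant transition to some $k(m)\le K$ with $|Q_{mk(m)}|\ge c(1+|\la_m|)^{-r/2}$.
\end{condition}

\begin{theorem}\label{T:gen}
Under Condition \ref{C:gen}, the system is exactly controllable in infinite time in $H^s_{(V)}$ with integrable controls, for every $s\ge r$.
\end{theorem}

For $d=1$, Condition 2.5 of \cite{NN1} implies Condition \ref{C:gen} with $K=1$ and $r=3$. The Appendix gives examples on every smooth domain.

\subsection{A criterion and the proof of Theorem \ref{T:gen}}

\begin{proposition}\label{P:crit}
Let $X$ be an admissible space with the following properties.
\begin{enumerate}
\item[(A)] There are finite index sets $J_1\subset J_2\subset\cdots$ whose coordinate projections $\Pi_N$, with ranges $F_N$, tend strongly to the identity in $X$. For each $N$, there are finitely many $B_p$ which preserve $F_{N'}$ for all large $N'$, and such that the Lie algebra generated by the $iB_p$ contains $\mathfrak{su}(F_N)$, extended by zero on $F_N^\perp$.
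\item[(B)] There are a finite index set $\KK$ and disjoint index sets $I_k$, $k\in\KK$, which cover all but finitely many indices and whose coordinate projections $P_k$ are bounded on $X$. For each $\xi\in P_k\FF$, there is $p$ with
$$
B_p=\xi e_k^*+e_k\xi^*,\qquad M|p|\le C\|\xi\|_X .
$$
\end{enumerate}
Then the system is exactly controllable in infinite time in $X$ with integrable controls.
\end{proposition}

\begin{proof}
Define the \emph{size} of a chain by $|\pi|=\sum_j(M|p_j|+\|B_{p_j}\|_{\LL(X)})$. The inverse of $g_\pi$ is given by a chain of the same size. Also $\|g_\pi\|_{\LL(X)}\le e^{|\pi|}$, and the path from $z$ stays within $(e^{|\pi|}-1)\|z\|_X$ of $z$.

\step1 Fix $N$ and $\e>0$. Restrict the operators in (A) to an invariant space $F_{N'}\supset F_N$. They generate a connected Lie subgroup of $U(F_{N'})$ containing $SU(F_N)$. By the Chow--Rashevskii theorem, the products of their flows with small total time fill a neighborhood of the identity in this group. Hence every $g\in SU(F_N)$ close to the identity agrees on $F_{N'}$ with some $g_\pi$, $|\pi|<\e$. For this chain, $g_\pi\FF=\FF$ and $\Pi_Ng_\pi=g\Pi_N$.

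\step2 We claim that, for any $\e>0$, each $y\in S\cap X$ has an open neighborhood $\Omega$ in $S\cap X$ such that any two points of $\Omega\cap\FF$ are joined by a chain of size less than $\e$.

Take $N$ with $\KK\subset J_N$, $\dim F_N\ge2$ and $\Pi_Ny\ne0$. By Step 1, a chain of size less than $\e/5$ which preserves $\FF$ makes all the coordinates $\hat y_k$, $k\in\KK$, non-zero. So we may assume that they are non-zero, provided we obtain size less than $3\e/5$.

Let $N$ be so large that the $I_k$ cover the complement of $J_N$. For $z$ near $y$, put $z^k=P_k(1-\Pi_N)z$. Define $\Phi(z)\in S\cap F_N$ from $\Pi_Nz$ by multiplying each coordinate $\hat z_k$, $k\in\KK$, by $(1+\|z^k\|^2/|\hat z_k|^2)^{1/2}$. Set
$$
\xi_k=\frac{|\hat z_k|}{\hat z_k}\,\frac{z^k}{\|z^k\|}\arctan\frac{\|z^k\|}{|\hat z_k|},
$$
with $\xi_k=0$ if $z^k=0$. The operator $\exp(e_k\xi_k^*-\xi_ke_k^*)$ rotates the plane spanned by $e_k$ and $z^k$, and takes $\hat z_ke_k+z^k$ to a positive multiple of $\hat z_ke_k$. These planes are mutually orthogonal, so the product of the rotations takes $z$ to $\Phi(z)$.

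If $z\in\FF$, property (B), applied to $-i\xi_k$, shows that this product comes from a chain of size at most
$$
C\sum_k\|\xi_k\|_X\le C'\|(1-\Pi_N)z\|_X .
$$
Here $C'$ is independent of $N$ and of $z$ near $y$. Fix $N$ so that the right-hand side is less than $\e/5$ in a neighborhood of $y$. The map $\Phi$ is continuous. So, for $z,z'$ in a smaller neighborhood, Step 1 joins $\Phi(z)$ to $\Phi(z')$ with size less than $\e/5$. Passing from $z$ to $\Phi(z)$, then to $\Phi(z')$, then to $z'$, we obtain the claim.

\step3 Let $\Omega$ be as in Step 2. Then any $z\in\Omega$ is taken into any non-empty open set $\Omega'\subset\Omega$ by a chain of size less than $\e$. Indeed, fix a point of $\Omega'\cap\FF$, join to it a point of $\Omega\cap\FF$ very close to $z$, and use $\|g_\pi\|_{\LL(X)}\le e^\e$.

For $l\ge1$, let $\Omega_l$ be neighborhoods of $z_1$ given by Step 2 with $2^{-l}\e$ in place of $\e$. We take them decreasing, with diameters tending to zero. Any $z_0$ is taken into $\Omega_1$ by some chain, as one sees by covering a curve from $z_0$ to $z_1$ in $S\cap X$ with finitely many neighborhoods from Step 2. Proposition \ref{P:conc}, with $\Omega_0=S\cap X$, now gives an integrable control.

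If $z_0,z_1$ lie in one neighborhood $\Omega$ from Step 2, take instead $\Omega_0=\Omega\supset\Omega_1$. Then $\|u\|_{L^1}\le2\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gen}]
Let $J_N=\{1,\dots,N\}$, and choose a finite connected subgraph containing $J_N$. Each of its edges gives the operators $B_p=E_{mk}+E_{km}$ and $B_p=i(E_{mk}-E_{km})$. This proves (A).

Let $\KK=\{k:k\le K\}$ and $I_k=\{m>K:k(m)=k\}$. For $\xi\in P_k\FF$, take
$$
p(t)=2\Re\sum_{m\in I_k}\frac{\hat\xi_m}{Q_{mk}}e^{-i(\la_m-\la_k)t}.
$$
By non-resonance, the frequencies are distinct and $B_p=\xi e_k^*+e_k\xi^*$. Parseval's identity gives $M|p|\le(Mp^2)^{1/2}\le C\|\xi\|_{r,V}$. This proves (B).
\end{proof}

\subsection{Well-posedness in $\XX$}

In this subsection we assume only that we are in the cube case. We begin with one variable and drop the index $V_i$. The classical asymptotics \cite{PT} are
$$
\la_m=\pi^2m^2+O(1),\qquad\|e_m\|_{L^\ty}\le C,\qquad\|e_m'-\sqrt2\pi m\cos(\pi mx)\|_{L^\ty}\le C .
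$$
Since the eigenvalues are simple, $|\la_m-\la_k|\ge c|m^2-k^2|$.

\begin{lemma}\label{L:1d}
Let $q\in C^4([0,1])$ and $q_{mk}=\int_0^1qe_ke_m\,\dd x$. Then
\begin{equation}\label{E:row}
\sup_m\sum_k(m/k)^3|q_{mk}|\le C\|q\|_{C^4}.
\end{equation}
For fixed $k$, as $m\to\ty$ through even $(+)$ or odd $(-)$ integers,
\begin{equation}\label{E:lim}
m^3q_{mk}\to2\sqrt2\pi^{-3}\big(\pm q'(1)e_k'(1)-q'(0)e_k'(0)\big).
\end{equation}
\end{lemma}
\begin{proof}
Assume $\|q\|_{C^4}\le1$, and put $\phi_k=-2q'e_k'-q''e_k$. Integration by parts gives $(\la_m-\la_k)q_{mk}=\lag\phi_k,e_m\rag$. By Bessel's inequality,
\begin{equation}\label{E:bes}
\sum_m(m^2-k^2)^2|q_{mk}|^2\le Ck^2\|q\|_{C^2}^2 .
\end{equation}
As $q_{mk}=q_{km}$, the Cauchy--Schwarz inequality yields $\sum_k|q_{mk}|\le C$. This bounds the part $k>m/2$ of (\ref{E:row}).

A second integration by parts gives
\begin{gather*}
(\la_m-\la_k)^2q_{mk}=2\big[q'e_k'e_m'\big]_0^1+\lag\psi_k,e_m\rag,\\
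\psi_k=-4\la_kq''e_k+4q'''e_k'+(2q'V'+4q''V+q'''')e_k .
\end{gather*}
Let $k\le m/2$. Applying (\ref{E:bes}) to $q''$, we find $|\lag\psi_k,e_m\rag|\le Ck$. This proves (\ref{E:lim}). It also gives $|q_{mk}|\le Ck/m^3$, which bounds the rest of (\ref{E:row}).
\end{proof}

Extending $Q$ to a smooth periodic function and expanding it in a Fourier series, we write
\begin{equation}\label{E:Q}
Q=\sum_\nu q^{\nu,1}(x_1)\cdots q^{\nu,d}(x_d),\qquad\sum_\nu\prod_i\|q^{\nu,i}\|_{C^4}<\ty .
\end{equation}
Let $J_N=\{1,\dots,N\}^d$, and let $\Pi_N$, $F_N$ be the corresponding projection and subspace.

\begin{proposition}\label{P:wp}
The space $\XX$ is admissible, and $u\mapsto W(u)$ is Lipschitz continuous on bounded sets from $L^1(\R_+)$ to $\LL(\XX)$. For $z_0\in S\cap\XX$ and $u\in L^1$, we have $W_t(u)z_0\to W(u)z_0$ in $\XX$ and $\UU_\ty(z_0,u)\subset S\cap\XX$.
\end{proposition}
\begin{proof}
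A tensor product of bounded operators on $c_0$ acts on $\VA$ with norm at most the product of their norms. Hence the $e^{itH}$ are isometries of $\XX$, and the $\Pi_N$ are contractions tending strongly to the identity. By (\ref{E:row}) and (\ref{E:Q}),
$$
\|\Pi_NQ(t)\Pi_N\|_{\LL(\XX)}\le C\quad\text{for all }N,t.
$$
Averaging against $p$, we get $\|B_pz\|_\XX\le CM|p|\,\|z\|_\XX$ for $z\in\FF$, and hence for $z\in\XX$.

Define $W^N(u)$ as $W(u)$, with $\Pi_NQ\Pi_N$ in place of $Q$. Gronwall's inequality gives
$$
\|W^N(u)-W^N(v)\|_{\LL(\XX)}\le C\|u-v\|_{L^1}\,e^{C(\|u\|_{L^1}+\|v\|_{L^1})}.
$$
The Dyson series shows that $W^N(u)\to W(u)$ strongly in $L^2$. Let $z\in\FF$ and $u,v\in C_0^\ty((0,\ty))$. Then $W(u)z$ and $W(v)z$ lie in $\XX$, by Lemma \ref{L:reg} and (\ref{E:emb}). Apply $\Pi_{N'}$ to $(W^N(u)-W^N(v))z$, let $N\to\ty$, and then let $N'\to\ty$. This gives the same bound for $(W(u)-W(v))z$. By density, it holds for all $z\in\XX$ and $u,v\in L^1$.

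The convergence follows from $W_t(u)=W(u1_{[0,t]})$. Free orbits are relatively compact in $\XX$, so the last inclusion follows from (\ref{E:orb}).
\end{proof}

\subsection{Proof of Theorem \ref{T:cube}}

We verify (A) and (B) for $X=\XX$. Write $m\,\#\,k$ if $m_i\ne k_i$ for all $i$. Let $\overline\N=\N\cup\{\ty_+,\ty_-\}$ be the compactification in which the even integers tend to $\ty_+$ and the odd ones to $\ty_-$.

\step1 For $j,k\in\N$, let $\ell^i_{j,k}(q)=j^3\int_0^1qe_{k,V_i}e_{j,V_i}\,\dd x$. For $j=\ty_\pm$, define $\ell^i_{j,k}(q)$ as the limit (\ref{E:lim}). For $k\in\N^d$, the function $\gamma_k(m)=w_mQ_{mk}$ extends to $m\in\overline\N^d$ by
\begin{equation}\label{E:gam}
\gamma_k(m)=(\ell^1_{m_1,k_1}\otimes\dots\otimes\ell^d_{m_d,k_d})(Q)=\sum_\nu\prod_i\ell^i_{m_i,k_i}(q^{\nu,i}).
\end{equation}
We claim that for every $m\in\overline\N^d$ there is $k\in\N^d$ with $m\,\#\,k$ and $\gamma_k(m)\ne0$.

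Suppose first that a smooth function $q$ of one variable satisfies $\ell^i_{j,k}(q)=0$ for all $k\ne j$. Then $q'(0)=q'(1)=0$. Indeed, for finite $j$, the product $qe_{j,V_i}$ is a multiple of $e_{j,V_i}$, so $q$ is constant. For infinite $j$, use (\ref{E:lim}) with $k=1,2$. The two vectors $(e'_{k,V_i}(0),e'_{k,V_i}(1))$ are independent, because their signs are $(+,-)$ and $(+,+)$.

If the claim failed at $m$, we could apply this observation to one variable after another in (\ref{E:gam}). We would find that $\p_1\cdots\p_dQ$ vanishes at every vertex, contrary to (ii).

\step2 Let $\mathbb A$ be the Banach algebra of functions on $\overline\N^d$ defined as in (\ref{E:tens}), with $C(\overline\N)$ in place of $c_0$. Its elements act boundedly on $\VA$ by multiplication. By Lemma \ref{L:1d} and (\ref{E:gam}), $\gamma_k\in\mathbb A$.

Fix $m$, and take $k$ from Step 1. Let $U$ be a product of open and closed neighborhoods of the $m_i$ which omit the $k_i$. As $U$ shrinks to $m$, dominated convergence in (\ref{E:gam}) gives $\|1_U(\gamma_k-\gamma_k(m))\|_{\mathbb A}\to0$. For small $U$, a geometric series shows that $1_U/\gamma_k\in\mathbb A$.

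Finitely many such sets cover $\overline\N^d$. Make them disjoint by taking differences, and group those with the same $k$. We obtain a finite set $\KK$ and a partition of $\N^d$ into sets $I_k\subset\{m:m\,\#\,k\}$ such that
\begin{equation}\label{E:mult}
1_{I_k}\ \text{ and }\ 1_{I_k}/\gamma_k\ \text{ are bounded multipliers of }\VA,\quad k\in\KK .
\end{equation}

\step3 Let $b$ be an array with finite support in $\{m:m\,\#\,k\}$. We construct $p$ such that
\begin{equation}\label{E:riesz}
B_p=\sum_mQ_{mk}(b_mE_{mk}+\overline b_mE_{km}),\qquad M|p|\le2^{d+2}\|b\|_\VA .
\end{equation}
The factors in (\ref{E:tens}) can be truncated to fixed finite sets omitting $k_i$. So it suffices to treat $b_m=\prod_ib^i_{m_i}$, where each $b^i$ is finitely supported, $b^i_{k_i}=0$ and $|b^i_j|\le1$, and to obtain $M|p|\le2^{d+1}$. The polynomials constructed below then lie in a fixed finite-dimensional space, and can be summed over $\nu$.

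Consider the Riesz products
$$
R_i(t,\theta)=\prod_{j\ne k_i}\Big(1+\Re\big(b^i_je^{i\theta}e^{-i(\la_{j,V_i}-\la_{k_i,V_i})t}\big)\Big)\ge0,
$$
and put
$$
f(t)=\prod_{i=1}^d\frac1\pi\int_0^{2\pi}e^{-i\theta}R_i(t,\theta)\,\dd\theta,\qquad p=2\Re f .
$$
By (i), the product $\prod_iR_i(t,\theta_i)$ has mean value $1$ in $t$. Hence $M|p|\le2^{d+1}$. The function $f$ is a combination of exponentials $e^{-i\om t}$ with
$$
\om=\sum_i\Big(\sum_{j\ne k_i}n_{ij}\la_{j,V_i}-\la_{k_i,V_i}\Big),\qquad n_{ij}\in\{0,\pm1\},\quad\sum_jn_{ij}=1 .
$$
By (i) again, such an $\om$ equals $\la_m-\la_{k'}$ only if $k'=k$, $m\,\#\,k$ and $n_{ij}=\de_{jm_i}$. The coefficient of that exponential is $b_m$. All the other frequencies have $Q^\om=0$. This proves (\ref{E:riesz}).

For $\xi\in P_k\FF$, apply (\ref{E:riesz}) to $b_m=\hat\xi_m/Q_{mk}=w_m\hat\xi_m/\gamma_k(m)$. In view of (\ref{E:mult}), we obtain (B).

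\step4 By (i), an equality $\la_{m'}-\la_{k'}=\la_m-\la_k$ forces $m'_i\in\{m_i,k'_i\}$ for all $i$. Hence each $Q^\om$ preserves $F_{N'}$ for all large $N'$. To get (A), it remains to show that $\fg$ contains $\mathfrak{sl}(F_N)$ for every $N$.

By Step 1, there are $m,k\in\N^d$ with $m\,\#\,k$ and $Q_{mk}\ne0$. This transition is non-resonant, so $E_{mk}\in\fg$. Let $j\ne m,k$ be another index, and $\om=\la_j-\la_m$. The real-linear map
$$
A\mapsto\big(A^\om e_m,(A^\om)^*e_k\big)
$$
is weak-$*$ continuous and has finite-dimensional range. By (iii) and Proposition \ref{P:Lie}, it takes the same values on $\fg$ as on $\LL$. Its value at $E_{jm}$ is $(e_j,0)$. Thus some $A\in\fg$ satisfies $Ae_m=e_j$ and $A^*e_k=0$, and $E_{jk}=[A,E_{mk}]\in\fg$. The operators $E_{jk}$, $j\ne k$, and their adjoints generate all the $\mathfrak{sl}(F_N)$.

\step5 Propositions \ref{P:crit} and \ref{P:wp} now give the assertions about $\XX$. For $s\ge3d$, properties (A) and (B) also hold in $H^s_{(V)}$, by (\ref{E:emb}). For $s<3d$, a lacunary series over the diagonal indices $m=(n,\dots,n)$ gives a point of $S\cap H^s_{(V)}$ for which $w_m\hat z_m$ is unbounded. By (\ref{E:att}), it is not attainable from $e_1$. \qed

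\section{Controllability on arbitrary domains}

\subsection{Main result}

\begin{theorem}\label{T:all}
Let $D\subset\R^d$ be bounded, open and connected, and let $V,Q\in L^\ty(D,\R)$. The following properties are equivalent.
\begin{enumerate}
\item[(i)] The system is approximately controllable.
\item[(ii)] For some $s\ge0$ and all $z_0,z_1\in S\cap H^s_{(V)}$, there is $u\in L^1_{loc}$ with $z_1\in\UU_\ty(z_0,u)$.
\item[(iii)] For every $s\ge0$, the system is exactly controllable in infinite time in $H^s_{(V)}$, in the sense of Definition \ref{D:ec}.
\item[(iv)] For every linear isometry $\Gamma:L^2\to L^2$ and every non-integrable envelope $a$, there is $u\in\CC_a$ such that, for all $z\in L^2$,
$$
\|\UU_t(z,u)-e^{-itH}\Gamma z\|\to0\quad\text{as }t\to+\ty .
$$
\end{enumerate}
\end{theorem}

With $a(t)=1/(1+t)$, the controls in (iii) are arbitrarily small in $W^{n,p}(\R_+)$, for any given $n$ and $p>1$.

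\subsection{Proof of Theorem \ref{T:all}}

Clearly (iii) implies (ii). So does (iv), with $s=0$, by recurrence. Since weak convergence to a point of $S$ along $S$ is strong, (ii) implies (i). From now on we assume (i), so that $\fg$ is weak-$*$ dense. Let $X=H^s_{(V)}$.

\step1 Let $A\in\fk$. Then there are chains $\pi$ with $g_\pi$ arbitrarily close to $e^A$ in $\LL(X)$, and whose paths from the identity stay arbitrarily close to $\{e^{\tau A}:0\le\tau\le1\}$. Indeed, this is trivial for the generators. It passes to sums and commutators by the formulas
$$
e^{A+A'}=\lim_n\big(e^{A/n}e^{A'/n}\big)^n,\qquad e^{[A,A']}=\lim_n\big(e^{A/n}e^{A'/n}e^{-A/n}e^{-A'/n}\big)^{n^2},
$$
in which the partial products follow the limiting one-parameter group uniformly in $\LL(X)$.

\step2 For $y\in S\cap X$, the space $\fk y$ is dense in $T_y=\{v\in X:\Re\lag v,y\rag=0\}$.

To see this, let $\zeta\in H^{-s}_{(V)}$ satisfy $\Re\lag Ay,\zeta\rag=0$ for all $A\in\fk$. Denote by $y_\la,\zeta_\la$ the components in the eigenspaces of $H$. For fixed $\om$, we have $\sum_\la\|y_\la\|\,\|\zeta_{\la\pm\om}\|<\ty$. Hence the functional
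$$
A\mapsto\Re\lag(A^\om-(A^\om)^*)y,\zeta\rag
$$
is weak-$*$ continuous on $\LL$. It vanishes on $\fg$, and therefore everywhere. It follows that $\Re\lag Ay,\zeta\rag=0$ for $A=vf^*-fv^*$ with $v,f\in\FF$, and then with $v,f\in X$ by density. For $f=y$, the vectors $Ay$ fill $T_y$. The Hahn--Banach theorem gives the assertion.

\step3 Let $\Omega$ be a connected open subset of $S\cap X$, and $z\in\Omega$. We show that the endpoints of the paths from $z$ which stay in $\Omega$ are dense in $\Omega$. The argument is of the kind used for the Chow theorem in Hilbert spaces; cf.\ \cite{HL}.

Let $\RR$ be the closure of these endpoints in $\Omega$. By Step 1, if $y\in\RR$ and $A\in\fk$, then $e^{\tau A}y\in\RR$ for small $\tau>0$. It suffices to show that $\RR$ is open. Take $y_0\in\RR$ and $y_*\in S\cap X$ with $r=\|y_*-y_0\|_X$ small. Then $\RR'=\RR\cap\overline{B_X(y_*,r)}$ is closed in $X$ and non-empty. Ekeland's variational principle \cite{Ek} gives $y\in\RR'$ such that
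\begin{equation}\label{E:ek}
\|y'-y_*\|_X\ge\|y-y_*\|_X-\tfrac13\|y'-y\|_X\quad\text{for all }y'\in\RR'.
\end{equation}
Suppose that $\rho=\|y-y_*\|_X>0$. The vector $y_*-y+\frac12\|y_*-y\|^2y$ lies in $T_y$ and differs from $y_*-y$ by $O(r\rho)$. For small $r$, Step 2 gives $A\in\fk$ with $\|Ay-(y_*-y)\|_X\le\rho/4$. For small $\tau>0$, the point $y'=e^{\tau A}y$ then satisfies
$$
\|y'-y_*\|_X\le\rho-\tfrac34\tau\rho+o(\tau),\qquad\|y'-y\|_X\le\tfrac54\tau\rho+o(\tau).
$$
So $y'\in\RR'$, and (\ref{E:ek}) is violated. Hence $y_*=y\in\RR$.

Now let $\Omega_0=S\cap X$. For $l\ge1$, let $\Omega_l$ be decreasing connected open neighborhoods of $z_1$ in the manifold $S\cap X$, with diameters tending to zero. Proposition \ref{P:conc}, with $c_l=\ty$, gives (iii).

\step4 To prove (iv), take $X=L^2$. The set $\fk$ is convex and weakly dense among the skew-adjoint operators, hence strongly dense. Let $A$ be skew-adjoint of finite rank, and let $F$ be a finite-dimensional space containing its range. Choose $A'\in\fk$ close to $A$ on $F$. By the Duhamel formula, $e^{\tau A'}$ is close to $e^{\tau A}$ on $F$ for $0\le\tau\le1$. By Step 1 and Lemma \ref{L:av}, the motion $e^{\tau A}$ of finitely many vectors can therefore be followed with any accuracy, by a small control supported arbitrarily late.

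Put $f_j=\Gamma e_j$. Choose $\de_l\in(0,2^{-l})$ so that every orthonormal $l$-tuple $\de_l$-close to $(f_1,\dots,f_l)$ is mapped onto it by some $e^A$, with $A$ skew-adjoint of finite rank and $\|A\|<2^{-l}$.

Suppose that the control built so far has produced a unitary operator $U$ with $(Ue_j)_{j\le l}$ $\de_l$-close to $(f_j)_{j\le l}$. Follow first such a motion $e^{\tau A}$. Then follow a finite-rank rotation which fixes $f_1,\dots,f_l$ and takes $e^AUe_{l+1}$ to $f_{l+1}$. Do so with $\|u_l\|_{a,l}\le1$, and accurately enough to obtain the hypothesis for $l+1$. During this stage, $\|W_t(u)e_j-f_j\|\le2^{2-l}$ for $j\le l$. Starting from $l=0$ and letting the supports tend to infinity, we obtain $u\in\CC_a$ with $W_t(u)e_j\to f_j$ for every $j$. This proves (iv). \qed

\section{Non-controllability results}\label{S:neg}

\subsection{Main result}

The first two statements below show that Theorem \ref{T:all} holds neither for integrable envelopes nor, in general, for integrable controls. The third shows that $L^1$ cannot be replaced in Theorem \ref{T:cube} by a compactly embedded space.

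\begin{theorem}\label{T:neg}
\begin{enumerate}
\item[(i)] For any $D,V,Q$, any integrable envelope $a$ and any $u\in\CC_a$, we have $\UU_\ty(e_1,u)\subset\bigcap_sH^s_{(V)}$.
\item[(ii)] Let $D$ be the unit ball, $d\ge2$, and let $V,Q$ be smooth, with $V$ radial. For every $s\ge0$, some point of $S\cap H^s_{(V)}$ lies in no set $\UU_\ty(e_1,u)$, $u\in L^1(\R_+)$.
\item[(iii)] In the cube case, let $\Theta$ be a Banach space compactly embedded in $L^1(\R_+)$. Every neighborhood of $e_1$ in $S\cap H^{3d}_{(V)}$ contains a point which lies in no set $\UU_\ty(e_1,u)$, $u\in\Theta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The norm of the space $\Theta$ in \cite{NN1} controls $\|u\|_{H^1}$ and $\|(1+t)u\|_{L^2}$, so (iii) applies to it. It also applies to the control space of \cite{NN2}. Thus Theorem 3.5 of \cite{NN1} does not hold with the stated controls. The difficulty lies in Lemma 2.12 of that paper, which solves arbitrary moment problems in a small ball, although the moments are bounded by $\|u\|_{L^1}$. By Theorem \ref{T:gen}, the local statement is true with controls small in $L^1\cap H^n$.
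\end{remark}

\subsection{Proof of Theorem \ref{T:neg}}

(i) The control belongs to every $W^{n,1}$. Its smooth truncations are bounded in $W^{n,1}$ and converge to it in $L^1$. By Lemma \ref{L:reg}, $W(u)e_1\in H^{2n}_{(V)}$ for all $n$. We conclude by (\ref{E:orb}).

(ii) Let $L=\p_\theta$ be the generator of the rotations in the $(x_1,x_2)$-plane. The group $e^{itH}$ is isometric on $D(L^n)$, the operator $Q$ is bounded there, and $e_1$ is radial. The Dyson series and (\ref{E:orb}) give $\UU_\ty(e_1,u)\subset D(L^n)$ for $u\in L^1$.

Take $n>s$. If $H^s_{(V)}$ were contained in $D(L^n)$, the closed graph theorem would give $\|L^nz\|\le C\|z\|_{s,V}$. Let $z=\chi e^{il\theta}$, where $0\ne\chi\in C_0^\ty(D)$ is independent of $\theta$ and vanishes near $x_1=x_2=0$. Then $\|L^nz\|=l^n\|\chi\|$ and $\|z\|_{s,V}\le Cl^s$, a contradiction for large $l$.

(iii) By Proposition \ref{P:wp}, the set $K_j=\{W(u)e_1:\|u\|_\Theta\le j\}$ is relatively compact in $\XX$. Hence $\sup_{z\in K_j}w_m|\hat z_m|\to0$ as $|m|\to\ty$. Given a small $\eta>0$, choose distinct indices $m^j=(n_j,\dots,n_j)$, $n_j\ge2$, at which this supremum is less than $\eta2^{-j}$. Set
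$$
z_1=ce_1+\eta\sum_{j\ge1}2^{-j}w_{m^j}^{-1}e_{m^j},
$$
with $c>0$ chosen so that $z_1\in S$. Then $\|z_1-e_1\|_{3d,V}\le C\eta$. By (\ref{E:orb}), the coordinates of any point of $\UU_\ty(e_1,u)$ have the same moduli as those of $W(u)e_1$. So $z_1\notin\UU_\ty(e_1,u)$ whenever $\|u\|_\Theta\le j$, for any $j$. \qed

\section{Appendix}

\subsection{On Conditions \ref{C:cube} and \ref{C:gen}}

Consider a non-trivial finite integer combination $\sum n_{ij}\la_{j,V_i}$. Its gradient with respect to $V_i$ is $\sum_jn_{ij}e_{j,V_i}^2$. The squares of the eigenfunctions are linearly independent \cite[Chapter 2]{PT}, so the combination vanishes on a closed nowhere dense set. Hence property (i) of Condition \ref{C:cube} is residual in $C^\ty([0,1],\R)^d$. Property (ii) is open and dense in $Q$.

Under (i), every pair $m\,\#\,k$ with $Q_{mk}\ne0$ is a non-resonant transition. For a residual set of $Q$, all $Q_{mk}$ are non-zero, and these transitions form a connected graph. By \cite{BCCS}, a simple spectrum and a connected graph of non-resonant transitions imply approximate controllability. So (iii) is generic. Note also that, under (i), the lower bound on $Q_{mk}$ in Condition 2.5(i) of \cite{NN1} implies (iii), and implies (ii) by (\ref{E:gam}).

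Now let $D$ be any smooth domain. Let $V\in L^\ty$ be such that the gaps $\la_m-\la_k$, $m\ne k$, are distinct; this is generic \cite{MS}. We show that, for each $n$, Condition \ref{C:gen} holds for a dense set of $Q\in C^n(\overline D,\R)$. Let $\mu_j,\varphi_j$ be the eigenvalues and eigenfunctions of the Dirichlet Laplacian, and $\xi_j$ independent standard Gaussian variables. For $Q_0\in C^n$, $\e>0$ and large $\sigma$, the function
$$
Q=Q_0+\e\sum_j\xi_j\mu_j^{-\sigma/2}\varphi_j
$$
is almost surely in $C^n$. The variable $Q_{m1}$ is Gaussian with standard deviation $\e\|e_1e_m\|_{-\sigma}$, where the norm is taken in the scale of the Dirichlet Laplacian.

Put $\Lambda_m=1+|\la_m|$. We have $e_1\in C^1(\overline D)$, and $e_1\ge c\operatorname{dist}(\cdot,\p D)$ by Hopf's lemma. With Hardy's inequality, this gives
$$
1\le\|e_1e_m\|\,\|e_m/e_1\|\le C\Lambda_m^{1/2}\|e_1e_m\|,\qquad\|e_1e_m\|_{H_0^1}\le C\Lambda_m^{1/2}.
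$$
By interpolation, $\|e_1e_m\|_{-\sigma}\ge c\Lambda_m^{-\sigma-1/2}$. By the Borel--Cantelli lemma, almost surely $|Q_{m1}|\ge cm^{-2}\Lambda_m^{-\sigma-1/2}$ for all $m$, with a random $c>0$. Weyl's law gives Condition \ref{C:gen} with $K=1$ and $r=2\sigma+2d+1$.

\subsection{Proof of Proposition \ref{P:Lie}}

We use the classical technique of root decompositions. See \cite{NS} for its infinite-dimensional form, and \cite{AD} for the finite-dimensional control problem. Let $\fG$ be the weak-$*$ closure of $\fg$. It is a Lie algebra stable under adjoints.

\step1 Let $F$ be the sum of the eigenspaces with $\la\le\Lambda$, and $\Pi$ the projection onto it. Let $\fg_+$ be the span of the elements of $\fg$ of positive degree. We show that $\Pi\fg_+e_1=F\ominus\C e_1$.

For $A\in\fg_+$, we have $\Pi A=\Pi A\Pi$. So the operators $\Pi A|_F$ form a Lie algebra $\mathfrak n$ of strictly triangular matrices. The orbit of $e_1$ under the unipotent algebraic group $\exp\mathfrak n$ is a variety of dimension $\dim\mathfrak ne_1$ in the hyperplane $\{z\in F:\lag z,e_1\rag=1\}$. If the assertion fails, a non-zero homogeneous polynomial vanishes on this orbit. Write it as $\lag z^{\otimes k},f\rag$ with $f\in F^{\otimes k}$.

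Let $A^{[k]}$ be the sum of the actions of $A$ on the $k$ factors of $(L^2)^{\otimes k}$. Differentiation shows that $f$ is orthogonal to the closed span $\cal M$ of the vectors
$$
A_1^{[k]}\cdots A_n^{[k]}e_1^{\otimes k},\qquad n\ge0,\quad A_j\in\fg\text{ of positive degree}.
$$
Elements of non-positive degree map $e_1$ into $\C e_1$. Commuting them to the right, we see that $\cal M$ is invariant under all $A^{[k]}$, $A\in\fg$. It is also invariant under $(e^{itH})^{\otimes k}$, and under $Q^{[k]}$, which equals $\sum_\om(Q^\om)^{[k]}$ on the spanning vectors. By the Dyson series, $\UU_t(e_1,u)^{\otimes k}\in\cal M$ for all $t,u$. So the polynomial vanishes on a dense subset of $S$, which is impossible.

\step2 Let $\fh$ be a maximal commuting real space of self-adjoint elements of degree $0$ in $\fG$, and $\ft=\fh\oplus\R H$. Choose an orthonormal basis $f_1=e_1,f_2,\dots$ of common eigenvectors: $hf_j=\mu_j(h)f_j$ for $h\in\ft$. We call the linear forms $\mu_j$ weights.

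For a linear form $\alpha$ on $\ft$, let $\fG_\alpha$ consist of the elements of $\fG$ whose $(i,j)$ entry vanishes unless $\mu_i-\mu_j=\alpha$. The strong closure of $\{e^{ih}:h\in\ft\}$ is a compact abelian group, and conjugation by it preserves $\fG$. Averaging against its characters shows that the $\alpha$-component of any element of $\fG$ lies in $\fG_\alpha$. By maximality, $\fG_0=\fh+i\fh$. Call $\alpha\ne0$ a root if $\fG_\alpha\ne0$.

Let $\alpha$ be a root, $0\ne Z\in\fG_\alpha$ and $h=[Z,Z^*]\in\fh$. We claim that $\alpha(h)>0$. Replacing $Z$ by $Z^*$, we may assume $\alpha(H)\ge0$. Then $Z^*$ is locally nilpotent on $\FF$. So there is a weight vector $v\ne0$ in the range of $Z^*$ with $Z^*v=0$. We have $hv=-cv$ with $c=\|Zv\|^2/\|v\|^2>0$, and
$$
\|Z^{n+1}v\|^2=(n+1)\big(c-n\alpha(h)/2\big)\|Z^nv\|^2 .
$$
Since $Z$ is bounded, $\alpha(h)>0$.

Normalize $Z=Z_\alpha$ so that $h_\alpha=[Z_\alpha,Z_\alpha^*]$ satisfies $\alpha(h_\alpha)=2$. This is an $\mathfrak{sl}_2$-triple. As $h_\alpha$ is bounded, it acts locally finitely on $\FF$ and on $\bigoplus_{n\in\mathbb Z}\fG_{n\alpha}$. Hence the $\mu_j(h_\alpha)$ are integers, and $\operatorname{ad}Z_\alpha$ maps $\fG_0$ onto $\fG_\alpha$ and $\fG_\alpha$ onto $\fG_{2\alpha}$. Therefore
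\begin{equation}\label{E:red}
\fG_\alpha=\C Z_\alpha,\qquad\fG_{2\alpha}=0 .
\end{equation}
The unitary operator $\sigma_\alpha=\exp(\frac\pi2(Z_\alpha-Z_\alpha^*))$ preserves $\FF$, normalizes $\fG$, and satisfies
\begin{equation}\label{E:weyl}
\sigma_\alpha h\sigma_\alpha^{-1}=h-\alpha(h)h_\alpha,\qquad h\in\ft .
\end{equation}
So it permutes the weights, the roots and the elements $h_\beta$.

\step3 By Step 1, every weight vector of weight $\mu\ne\mu_1$ lies in $\fG_{\mu-\mu_1}f_1$. By (\ref{E:red}), the weights $\mu_j$ are distinct, and each $\mu_j-\mu_1$, $j>1$, is a root. Also $|\mu_1(h_\alpha)|\le1$ for every root $\alpha$. Otherwise one of $\mu_1\pm2\alpha$ would be a weight, and $2\alpha$ a root.

For $\alpha=\mu_j-\mu_1$, we have $Z_\alpha^*f_1=0$ and $Z_\alpha f_1\ne0$. So $\mu_1(h_\alpha)=-1$, and $\sigma_\alpha f_1\in\C f_j$. Conjugating by these operators, we find that all $\mu_i-\mu_j$, $i\ne j$, are roots, and that $|\mu_j(h_\alpha)|\le1$ for all $j,\alpha$. In particular,
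\begin{equation}\label{E:pm}
\alpha=\mu_i-\mu_j\ne0\quad\Longrightarrow\quad\mu_i(h_\alpha)=1,\quad\mu_j(h_\alpha)=-1 .
\end{equation}

\step4 Some root has only one representation as a difference of weights. Suppose not. Write a root as $\alpha_1=\mu_b-\mu_a=\mu_n-\mu_c$ with $c\ne a$, and put $\alpha_2=\mu_c-\mu_a=\mu_n-\mu_b$. By (\ref{E:pm}), $\beta=\mu_n-\mu_a$ takes the value $2$ on $h_{\alpha_1}$ and $h_{\alpha_2}$. So $\beta$ is a root, and it has a second representation $\mu_q-\mu_p$ with $p\ne a$. Necessarily $\mu_q(h_{\alpha_1})=\mu_q(h_{\alpha_2})=1$. Put
$$
\alpha_3=\mu_p-\mu_a=\mu_q-\mu_n,\qquad\gamma=\mu_q-\mu_a=\alpha_1+\alpha_2+\alpha_3 .
$$
Then $\gamma(h_{\alpha_i})=2$ for $i=1,2,3$. Since $\mu_a(h_\gamma)=-1$, each $\alpha_i(h_\gamma)$ is a non-negative integer. If it were zero, $\sigma_\gamma$ would preserve $\fG_{\alpha_i}$ and commute with $h_{\alpha_i}$, contrary to (\ref{E:weyl}). Hence $2=\gamma(h_\gamma)\ge3$, a contradiction.

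\step5 By Step 4, some $Z_\alpha$ has rank one. By Step 3, for every $i$ there is then $i'\ne i$ with $f_if_{i'}^*\in\fG$. Write $i\sim j$ if $i=j$ or $f_if_j^*\in\fG$. This is an equivalence relation.

Let $j$ satisfy $\mu_j(H)>\mu_i(H)+\mu_{i'}(H)-\la_1$, and put $Z=Z_{\mu_j-\mu_i}$. Then $Z^*f_{i'}=0$, because $H$ has no eigenvalue below $\la_1$. By (\ref{E:pm}), $Zf_i$ is a non-zero multiple of $f_j$. So $[Z,f_if_{i'}^*]$ is a non-zero multiple of $f_jf_{i'}^*$, and $j\sim i$.

Thus every class is cofinite, and there is only one class. Consequently $\fG$ contains all $f_if_j^*$ and $f_if_i^*-f_jf_j^*$, $i\ne j$. Letting $j\to\ty$, we also get $f_if_i^*\in\fG$. Hence $\fG=\LL$. \qed

\end{document}
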